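\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,mathtools,amsthm,amssymb}
\usepackage[margin=25mm]{geometry}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\cP}{\mathcal P}
\newcommand{\cG}{\mathcal G}
\newcommand{\sL}{\mathsf L}
\newcommand{\sR}{\mathsf R}
\newcommand{\sO}{\mathsf O}
\newcommand{\Zf}{\overrightarrow Z}
\newcommand{\Zb}{\overleftarrow Z}

\begin{document}

\title{A sharp stability version of Erd\H{o}s's 1962 theorem\\ for feasible parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For $n\ge k$ and $t=\lfloor(k-1)/2\rfloor$, put $W_s=K_s\vee(K_{k-2s}\cup(n-k+s)K_1)$ and $W'_s=K_s\vee(K_{k-2s-1}\cup K_2\cup(n-k+s-1)K_1)$. Liu, Ning, and Wang showed that, among non-Hamiltonian graphs of order $n=k$ and minimum degree at least $d$, every feasible parameter $\cP$ is maximized by one of $W_d,\dots,W_t$. Shen and Zhang extended this to 2-connected graphs of circumference less than $k$.

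We solve the next extremal problem, in which these graphs and all their subgraphs are excluded. For $d<t$, the maximum of $\cP$ becomes exactly $\max\{\cP(W'_s):d\le s\le t-1\}$, and only graphs $W'_s$ attain it, in each of the following classes:
\begin{enumerate}[label=(\roman*)]
\item non-Hamiltonian graphs of order $n=k$ and minimum degree at least $d\ge1$ that are not contained in $K_1\vee(K_d\cup K_{n-d-1})$;
\item 3-connected graphs of order $n>k$, minimum degree at least $d\ge3$, and circumference less than $k$, where $k\ne10$.
\end{enumerate}
In (ii), the statement fails for $k=10$ and for 2-connected graphs. We also prove the analogue for paths. As applications, we obtain a stability theorem valid for every feasible parameter, and optimal stability thresholds for the number of cliques and the $A_\alpha$-spectral radius.
\end{abstract}

%-----------------------------------------------------------------------
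\section{Introduction}

A graph is \emph{Hamiltonian} if one of its cycles contains all its vertices. More generally, the \emph{circumference} $c(G)$ is the length of a longest cycle of $G$. The extremal theory of long cycles is governed by the graphs
\[
W_{n,k,s}=K_s\vee\bigl(K_{k-2s}\cup(n-k+s)K_1\bigr),\qquad H_{n,s}=W_{n,n,s},
\]
where $\cup$ is the disjoint union and $\vee$ is the join. For graphs of prescribed minimum degree, it starts with the following theorem.

\begin{theorem}[Erd\H{o}s \cite{E1962}]\label{thm:erdos}
Let $1\le d\le t=\lfloor(n-1)/2\rfloor$. Every non-Hamiltonian graph $G$ of order $n$ with $\delta(G)\ge d$ has at most $\max\{e(H_{n,d}),e(H_{n,t})\}$ edges.
\end{theorem}

A stability version is due to Li and Ning \cite{LN2016} and to F\"uredi, Kostochka, and Luo \cite{FKL2017}: if $d<t$ and such a graph has more than $\max\{e(H_{n,d+1}),e(H_{n,t})\}$ edges, then it is contained in $H_{n,d}$ or in
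\[
K'_{n,d}=K_1\vee(K_d\cup K_{n-d-1}).
\]
The latter authors \cite{FKL2018} went on to classify the graphs having more $r$-cliques than both $H_{n,d+2}$ and $H_{n,t}$. For 2-connected graphs of bounded circumference, the maximum size was found by Kopylov \cite{K1977}. Stability theorems for edges were proved in \cite{FKV2016,FKLV2018} and, with a minimum-degree condition, by Ma and Ning \cite{MN2020}. Ma and Yuan \cite{MY} obtained versions for cliques.

Ai, Lei, Ning, and Shi \cite{ALNS2025} found a way to treat many parameters at once. For distinct vertices $x,y$ of $G$, the \emph{Kelmans operation} \cite{K1981} replaces the edge $xw$ by $yw$ for each $w\in N_G(x)\setminus N_G[y]$. The result is written $G[x\to y]$. We use their notion in the form given by Liu, Ning, and Wang \cite{LNW}.

\begin{definition}[\cite{ALNS2025,LNW}]
A graph parameter $\cP$ is \emph{weakly feasible} if $\cP(G[x\to y])\ge\cP(G)$ always holds, and $\cP(G)\le\cP(H)$ whenever $G$ is a proper spanning subgraph of a connected graph $H$. It is \emph{feasible} if, in addition, the last inequality is always strict.
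\end{definition}

The size, the spectral radius, and the signless Laplacian spectral radius are feasible, and clique counts are weakly feasible \cite{ALNS2025,LNW}. Many further examples are given in \cite{SZ}. Theorem~\ref{thm:erdos} has recently been extended to all of them.

\begin{theorem}[Liu, Ning, and Wang \cite{LNW}]\label{thm:LNW}
Let $\cP$ be feasible and $1\le d\le t=\lfloor(n-1)/2\rfloor$. Every graph maximizing $\cP$ among non-Hamiltonian graphs of order $n$ with $\delta\ge d$ is one of $H_{n,d},\dots,H_{n,t}$.
\end{theorem}

\begin{theorem}[Shen and Zhang \cite{SZ}]\label{thm:SZ}
Let $\cP$ be feasible, $n\ge k$, and $2\le d\le t=\lfloor(k-1)/2\rfloor$. Every graph maximizing $\cP$ among 2-connected graphs of order $n$ with $\delta\ge d$ and circumference less than $k$ is one of $W_{n,k,d},\dots,W_{n,k,t}$.
\end{theorem}

These theorems do not describe the graphs whose value is close to the maximum. We determine exactly how large $\cP$ can be on a graph that is contained in none of the extremal candidates. This is the question that the Hilton--Milner theorem answers for intersecting families.

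Graphs are finite and simple, and isomorphic graphs are identified. We write $G\subseteq H$ if $G$ is isomorphic to a spanning subgraph of $H$. For $1\le s\le\lfloor(k-1)/2\rfloor-1$, put
\[
W'_{n,k,s}=K_s\vee\bigl(K_{k-2s-1}\cup K_2\cup(n-k+s-1)K_1\bigr),\qquad H'_{n,s}=W'_{n,n,s}.
\]
The graph $H'_{n,d}$ already occurs in the classification in \cite{FKL2018}. Our first result strengthens Theorem~\ref{thm:LNW}.

\begin{theorem}\label{thm:ham}
Let $1\le d<t=\lfloor(n-1)/2\rfloor$. Let $\cG(n,n,d)$ be the class of non-Hamiltonian graphs of order $n$ with $\delta\ge d$ that are contained in none of $H_{n,d},\dots,H_{n,t},K'_{n,d}$. For every weakly feasible parameter $\cP$,
\[
\max_{G\in\cG(n,n,d)}\cP(G)=\max_{d\le s\le t-1}\cP(H'_{n,s}).
\]
If $\cP$ is feasible, then the extremal graphs are exactly the graphs $H'_{n,s}$ attaining the maximum on the right.
\end{theorem}

The second result does the same for Theorem~\ref{thm:SZ} on 3-connected graphs.

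\begin{theorem}\label{thm:circ}
Let $n>k$, $k\ne10$, and $3\le d<t=\lfloor(k-1)/2\rfloor$. Let $\cG(n,k,d)$ be the class of 3-connected graphs of order $n$ with $\delta\ge d$ and circumference less than $k$ that are contained in none of $W_{n,k,d},\dots,W_{n,k,t}$. For every weakly feasible parameter $\cP$,
\[
\max_{G\in\cG(n,k,d)}\cP(G)=\max_{d\le s\le t-1}\cP(W'_{n,k,s}).
\]
If $\cP$ is feasible, then the extremal graphs are exactly the graphs $W'_{n,k,s}$ attaining the maximum on the right.
\end{theorem}

\begin{remark}
Both restrictions in Theorem~\ref{thm:circ} are needed. Each $W_{n,k,s}$ has matching number at most $k/2$, so it contains neither of the following examples. For $k=10$ and $j\ge5$, the graph $K_3\vee jK_2$ is 3-connected, has circumference $9$, and has more edges than $W'_{2j+3,10,3}$. For any $k\ge9$ and large $j$, the graph $K_2\vee(K_{k-t-2}\cup jK_{t-1})$ is 2-connected, has minimum degree $t$ and circumference $k-1$, and contains at least $j$ copies of $K_{t+1}$. The number of such copies in $W'_{n,k,s}$ is bounded in terms of $k$. Thus the 2-connected problem with $n>k$ has a different answer, which we do not determine.
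\end{remark}

There is also a version for the path $P_k$ on $k$ vertices. Its first case concerns Hamilton paths.

\begin{theorem}\label{thm:path}
Let $1\le d<t=\lfloor k/2\rfloor-1$. Consider the $P_k$-free graphs $G$ of order $n$ with $\delta(G)\ge d$ that are contained in none of $W_{n,k-1,d},\dots,W_{n,k-1,t}$, subject to one of the following:
\begin{enumerate}[label=(\roman*)]
\item $n=k$ and $G\not\subseteq K_{d+1}\cup K_{n-d-1}$;
\item $n>k$, $k\ne9$, $d\ge2$, and $G$ is 2-connected.
\end{enumerate}
The maximum of a weakly feasible parameter $\cP$ on these graphs is $\max_{d\le s\le t-1}\cP(W'_{n,k-1,s})$. If $\cP$ is feasible, then the extremal graphs are exactly the graphs $W'_{n,k-1,s}$ attaining this maximum.
\end{theorem}

The proofs build on three earlier ideas. We study the cores of a saturated graph, as Kopylov \cite{K1977} did. We rotate a longest path with ends in these cores, as Ma and Yuan \cite{MY} did. Finally, like Shen and Zhang \cite{SZ}, we convert an order of vertex deletions into Kelmans operations. The new point is that a saturated graph other than $W_{n,k,s}$ can be dismantled with a degree bound one smaller than Kopylov's, provided that a pair of vertices may be deleted together at most twice. Such a pair survives the Kelmans operations and becomes the $K_2$ of $W'_{n,k,s}$.

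Section~\ref{sec:app} gives the applications to stability, cliques, and eigenvalues. Section~\ref{sec:proofs} contains the compression lemma, the analysis of saturated graphs, and the proofs of Theorems~\ref{thm:ham}--\ref{thm:path}.

%-----------------------------------------------------------------------
\section{Applications}\label{sec:app}

From now on, $t=\lfloor(k-1)/2\rfloor$, $W_s=W_{n,k,s}$, and $W'_s=W'_{n,k,s}$. In this section, $(n,k,d)$ is as in Theorem~\ref{thm:ham} (so that $k=n$) or as in Theorem~\ref{thm:circ}.

Write $G\preceq H$ if $H$ can be obtained from $G$ by Kelmans operations and edge additions.

\begin{lemma}\label{lem:order}
If $G\preceq H$, then Kelmans operations alone transform $G$ into a spanning subgraph of $H$. If $H$ is also connected, then $\cP(G)\le\cP(H)$ for every weakly feasible $\cP$. The inequality is strict if $\cP$ is feasible and $e(G)<e(H)$.
\end{lemma}

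\begin{proof}
The operation $x\to y$ replaces $N(x)\setminus\{y\}$ and $N(y)\setminus\{x\}$ by their intersection and their union. It therefore preserves inclusion between edge sets, and all edge additions may be postponed to the end. It also preserves the number of edges. The inequalities now follow from the definition.
\end{proof}

\begin{lemma}\label{lem:between}
For $1\le s\le t-1$, we have $W'_s\preceq W_s$ and $W'_s\preceq W_{s+1}$. Moreover,
\[
e(W_s)-e(W'_s)=k-2s-2>0,\qquad e(W_{s+1})-e(W'_s)=n-k+s>0.
\]
\end{lemma}

\begin{proof}
Let $xx'$ be the edge of the part $K_2$, and let $y$ be a vertex of the part $K_{k-2s-1}$. The operation $x\to y$ replaces $xx'$ by $yx'$. Joining $x'$ to all of $K_{k-2s-1}$ then gives $W_s$, while joining $y$ to all other vertices gives $W_{s+1}$. Counting the added edges gives the two identities.
\end{proof}

The following stability theorem does not require knowing which $W_s$ is optimal.

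\begin{theorem}\label{thm:stab}
Let $\cP$ be weakly feasible, and let $M_2$ be the second largest of $\cP(W_d),\dots,\cP(W_t)$, counted with multiplicity. Let $G$ have order $n$, $\delta(G)\ge d$, and $c(G)<k$, and let $G$ be 3-connected if $n>k$. If $\cP(G)>M_2$, then either $G\subseteq W_s$, where $s$ is the unique maximizer of $\cP(W_s)$ in $[d,t]$, or $n=k$ and $G\subseteq K'_{n,d}$.
\end{theorem}

\begin{proof}
For $d\le s\le t-1$, the two lemmas give $\cP(W'_s)\le\min\{\cP(W_s),\cP(W_{s+1})\}\le M_2$. Hence $G\notin\cG(n,k,d)$. If $G\subseteq W_s$ with $d\le s\le t$, then $\cP(W_s)\ge\cP(G)>M_2$, so $s$ is the unique maximizer.
\end{proof}

For specific parameters, the maximum in our main theorems reduces to two terms. Let $N_r(G)$ be the number of $r$-cliques of $G$.

\begin{theorem}\label{thm:cliques}
For $r\ge2$, the maximum of $N_r$ on $\cG(n,k,d)$ is $\max\{N_r(W'_d),N_r(W'_{t-1})\}$.
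\end{theorem}

\begin{proof}
We have
\[
N_r(W'_s)=\binom{k-s-1}{r}+(n-k+s+1)\binom{s}{r-1}+\binom{s}{r-2}.
\]
Each term is a convex sequence in $s$, the middle one being a product of nonnegative, nondecreasing, convex sequences. So the maximum is attained at an endpoint.
\end{proof}

By Lemma~\ref{lem:between}, the maximum size of a graph in $\cG(n,k,d)$ is therefore
\[
\max\bigl\{e(W_{d+1})-(n-k+d),\ e(W_{t-1})-(k-2t)\bigr\}.
\]
This lies below the threshold $\max\{e(W_{d+1}),e(W_{t-1})\}$ in the theorem of Ma and Ning \cite{MN2020}. When $n=k$ is large compared with $d$, Theorem~\ref{thm:cliques} overlaps with the classification in \cite{FKL2018}.

We turn to eigenvalues. Let $\rho_\alpha(G)$ be the largest eigenvalue of $A_\alpha(G)=\alpha D(G)+(1-\alpha)A(G)$, where $D(G)$ is the degree matrix and $A(G)$ is the adjacency matrix. Thus $\rho_0$ is the spectral radius and $2\rho_{1/2}$ is the signless Laplacian spectral radius. For $0\le\alpha<1$, the parameter $\rho_\alpha$ is feasible \cite{LNW}.

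\begin{theorem}\label{thm:spectral}
For $0\le\alpha<1$, the maximum of $\rho_\alpha$ on $\cG(n,k,d)$ is $\max\{\rho_\alpha(W'_d),\rho_\alpha(W'_{t-1})\}$, and every extremal graph is $W'_d$ or $W'_{t-1}$.
\end{theorem}

\begin{proof}
We adapt the calculation made for $W_s$ in \cite[Corollary~2.1]{SZ}. Put $\beta=1-\alpha$, and let $\lambda$ be the stated maximum. The Perron vector of $W'_s$ is positive and constant on each part. Its eigenvalue equations show that $x=\rho_\alpha(W'_s)$ solves $x=F(s,x)$, with all denominators positive, where
\[
F(s,x)=\alpha n+\beta s-1+\beta^2s\left(\frac{k-1-2s}{x-k+2+(1+\beta)s}+\frac{2}{x-1-\alpha s}+\frac{n-k+s-1}{x-\alpha s}\right).
\]
Where the denominators are positive, $x-F(s,x)$ is strictly increasing in $x$.

Since $W'_d$ contains $K_{k-d-1}$, the number $z=\lambda-k+2$ is at least $-d$. Hence, at $x=\lambda$, each denominator is at least $\beta s$ for all real $s\in[d,t-1]$. In particular, $F(s,\lambda)\le\lambda$ for $s\in\{d,t-1\}$. Rearranging gives
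\begin{align*}
F(s,\lambda)={}&\alpha n-1+\frac{\alpha\beta s}{1+\beta}
+\beta^2\Bigl(k-1+\frac{2z}{1+\beta}\Bigr)\frac{s}{z+(1+\beta)s}\\
&+\beta^2\Bigl(\frac{2s}{\lambda-1-\alpha s}+\frac{s(n-k+s-1)}{\lambda-\alpha s}\Bigr).
\end{align*}
The second line is strictly increasing and strictly convex in $s$. As $k-1+2z/(1+\beta)>0$, the first line is nondecreasing if $z\ge0$ and convex if $z<0$. In both cases $F(s,\lambda)<\lambda$ for $d<s<t-1$, and so $\rho_\alpha(W'_s)<\lambda$. Theorems~\ref{thm:ham} and~\ref{thm:circ} finish the proof.
\end{proof}

%-----------------------------------------------------------------------
\section{Proofs of the main theorems}\label{sec:proofs}

Throughout this section, $n\ge k\ge5$ and $G$ has order $n$. We begin with the compression step.

An \emph{$r$-peeling} of $G$ is a sequence of steps, each deleting one or two vertices, such that every vertex deleted in a step has at most $r$ neighbors among the vertices remaining after that step. A step deleting two vertices is a \emph{double step}. The \emph{$i$-core} $\Gamma_i$ is the largest vertex set, possibly empty, in which every vertex has at least $i$ neighbors. Repeatedly deleting a vertex of degree at most $r$ is an $r$-peeling that has no double step and leaves $\Gamma_{r+1}$. Without double steps, the next lemma is essentially the compression used in \cite{SZ}.

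\begin{lemma}\label{lem:peel}
Let $1\le r\le t-1$. Suppose that an $r$-peeling of $G$ with $j$ double steps leaves a set $U_0$, where either
\begin{enumerate}[label=(\roman*)]
\item $j\le1$ and $|U_0|\le k-r-1$, or
\item $j=2$, $|U_0|\le r+2$, and $k\ge2r+4$.
\end{enumerate}
Then $G\preceq W'_r$. Moreover, $e(G)<e(W'_r)$ if $j\ne1$ or if $G$ contains no $K_{k-r-1}$.
\end{lemma}

\begin{proof}
If $|U_0|\le r$, undo the last steps until $|U_0|\in\{r+1,r+2\}$. Since $k\ge2r+3$, the bound on $|U_0|$ still holds, and at most $j$ double steps remain. Let $U_1,U_2,\dots$ be the deleted sets in reverse order, and put $V_i=U_0\cup\dots\cup U_i$. Make $U_0$ a clique and fix an $r$-set $S\subseteq U_0$.

We process $U_1,U_2,\dots$ in turn. Before $U_i$ is processed, each vertex of $S$ is adjacent to all other vertices of $V_{i-1}$, and for every $h\ge i$, each vertex of $U_h$ has at most $r$ neighbors in $V_{h-1}$.

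Suppose that $w\in U_i$ has a neighbor $x\in V_{i-1}\setminus S$. Then $w$ has a non-neighbor $y\in S$, and we apply $x\to y$. This changes no edge inside $V_{i-1}$ and no edge disjoint from $V_{i-1}$. Each vertex outside $V_{i-1}$ keeps its number of neighbors in $V_{i-1}$, and the number of edges between $U_i$ and $V_{i-1}\setminus S$ decreases. Repeat until no such edge remains, and then add all edges between $U_i$ and $S$. The stated conditions now hold for $i+1$.

At the end we have $K_r\vee(K_p\cup F)$, where $p=|U_0|-r\ge1$ and $F$ consists of at most $j$ disjoint edges and some isolated vertices. If $F$ has at most one edge, this graph is contained in $W'_r$. If $F$ has two edges, apply a Kelmans operation from an end of one of them to a vertex of $K_p$. The result is contained in $W'_r$, because $p+1\le3\le k-2r-1$.

Finally, $W'_r-K_r$ has $\binom{k-2r-1}{2}+1$ edges. The graph $K_p\cup F$ has fewer if $j=0$, and also if $j=2$, when it has at most three. If $j=1$ and $e(G)=e(W'_r)$, then $p=k-2r-1$ and no edge was added, so $U_0$ is a clique of order $k-r-1$ in $G$.
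\end{proof}

We next set up notation for rotations. Suppose that $c(G)<k$ and that $P=v_1\dots v_m$ is a path with $m\ge k$. Let $N_P(v)$ be the set of neighbors of $v$ on $P$, and put $\sigma(P)=|N_P(v_1)|+|N_P(v_m)|$. Give the edge $e_i=v_iv_{i+1}$ the label
\[
\sL\ \text{ if }v_1v_{i+1}\in E(G),\qquad \sR\ \text{ if }v_iv_m\in E(G),\qquad \sO\ \text{ otherwise}.
\]
No edge gets both $\sL$ and $\sR$, since there is no cycle of length $m$. The \emph{word} of $P$ is its sequence of labels. It begins with $\sL$, ends with $\sR$, and has exactly $m-1-\sigma(P)$ letters $\sO$. A \emph{factor} is a block of consecutive letters. The \emph{type} of an inner vertex $v_i$ is the pair of labels of $e_{i-1},e_i$. Thus the common neighbors of $v_1$ and $v_m$ on $P$ are the vertices of type $\sL\sR$.

Call $v_i$ a \emph{left end} if $e_i$ has label $\sL$. In that case $v_i\dots v_1v_{i+1}\dots v_m$ is a path on $V(P)$. Symmetrically, $v_j$ is a \emph{right end} if $e_{j-1}$ has label $\sR$. A \emph{descent} is a factor $\sR\sO^j\sL$ with $j\ge0$. If it starts at $e_h$, then \emph{its cycle} is $v_1\dots v_hv_m\dots v_{h+j+2}v_1$, which has length $m-j-1$.

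The following facts are the ingredients of a classical lemma of P\'osa; see \cite{K1977,MY}. We include the short proof.

\begin{lemma}\label{lem:word}
With this notation, the following hold.
\begin{enumerate}[label=(\roman*)]
\item A left end $v_i$ and a right end $v_j$ with $i<j$ are not adjacent, and are not joined by a path with all inner vertices outside $P$.
\item The cycle of a descent has length at least $\sigma(P)$, with equality exactly when the descent contains every letter $\sO$.
\item If $G$ is 2-connected and there is no descent, then $c(G)\ge\sigma(P)+1$.
\end{enumerate}
In particular, $\sigma(P)\le c(G)$ if $G$ is 2-connected, and $\sigma(P)\le k-1$ if $G$ is 2-connected or $m=k$.
\end{lemma}

\begin{proof}
In (i), we have $j\ge i+2$, and the path $v_i\dots v_1v_{i+1}\dots v_{j-1}v_m\dots v_j$ would close to a cycle containing $V(P)$. Part (ii) follows from $j\le m-1-\sigma(P)$.

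For (iii), let $v_g$ be the last neighbor of $v_1$ and $v_h$ the first neighbor of $v_m$ on $P$. As there is no descent, $g\le h$. Apply the augmenting form of Menger's theorem \cite[Section~3.3]{Diestel} to the path $v_g\dots v_h$. It gives two disjoint paths from $\{v_1,\dots,v_g\}$ to $\{v_h,\dots,v_m\}$, each meeting each of these sets in one vertex, whose ends still include $v_g$ and $v_h$. (If $g=h$, one of the paths is trivial.) Let the other ends be $v_i$ and $v_j$, with $i<g$ and $j>h$. If $v_{i'}$ is the first neighbor of $v_1$ after $v_i$, then the path $v_i\dots v_1v_{i'}\dots v_g$ contains $v_1$ and $N_P(v_1)$. Take the symmetric path from $v_j$ to $v_h$. The four paths form a cycle containing $v_1$, $v_m$, $N_P(v_1)$, and $N_P(v_m)$. The two neighborhoods share at most one vertex, so (iii) follows. For the last assertion, note that $\sigma(P)\le m-1$ always holds.
\end{proof}

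The next lemma recovers the whole graph from an almost alternating cycle.

\begin{lemma}\label{lem:gaps}
Let $Z$ be a cycle of $G$ and $A$ a nonempty clique disjoint from $Z$. Let $X\subseteq V(Z)$ be nonempty and completely joined to $A$, with no two of its vertices consecutive on $Z$. Call the components of $Z-X$ \emph{gaps}. Suppose that
\begin{enumerate}[label=(\roman*)]
\item there is a gap $B$ such that all other gaps are single vertices, and either $|B|\le2$ or $B$ is a clique completely joined to $X$;
\item $c(G)<|Z|+|A|$;
\item $V(G)=V(Z)\cup A$, or $G$ is 3-connected.
\end{enumerate}
Then every edge of $G-X$ lies inside $A$ or inside $B$.
\end{lemma}

\begin{proof}
Put $\Theta=V(Z)\cup A$. In each case below, we contradict (ii) by finding a cycle with at least $|\Theta|$ vertices. Call the gaps other than $B$ \emph{small}, and call $A$ and the gaps \emph{pieces}.

By (i), we may reorder $B$ and orient $Z$ so that a prescribed vertex is last in $B$, or so that two prescribed vertices of $B$ are consecutive. We write $z^+$ for the successor of $z$, and $\Zf$, $\Zb$ for forward and backward segments of $Z$. In the description of a cycle, $A$ stands for a path through all of $A$.

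\begin{claim}\label{cl:pieces}
Distinct pieces lie in distinct components of $G-X$.
\end{claim}

Otherwise some path $Q$ with no inner vertex in $\Theta$ joins a vertex $g$ of a gap to a vertex $g'$ of another piece. Arrange that $g$ is last in its gap, and likewise $g'$ if it lies in a gap. If $g'\in A$, replace the edge $gg^+$ by $Q$, a path through $A$ starting at $g'$, and an edge to $g^+$. Otherwise take $gQg'\Zb g^+Ag'^+\Zf g$. Both cycles contain $\Theta$, which proves the claim.

This settles the case $V(G)=\Theta$. So let $G$ be 3-connected. By Claim~\ref{cl:pieces}, $|X|\ge3$. Hence there are at least two small gaps, and each vertex of $X$ is next to one on $Z$. Let $D$ be a component of $G-\Theta$. It has at least three neighbors in $\Theta$. In the description of a cycle, $D$ stands for a nonempty path in $D$.

\begin{claim}\label{cl:attach}
All neighbors of $D$ lie in $X$.
\end{claim}

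By Claim~\ref{cl:pieces}, the neighbors outside $X$ lie in one piece. If there are two of them, make them consecutive on $Z$ or on the path through $A$, and insert a path of $D$ between them. Then replace a small gap by the path through $A$. The resulting cycle has at least $|\Theta|$ vertices. So suppose that there is exactly one such neighbor $g$. Then $D$ has at least two neighbors in $X$.

If $g\in A$, take a neighbor $x\in X$ of $D$ and a segment $xyx'$ of $Z$ in which $y$ is a small gap. Replace $y$ by a path in $D$ followed by a path through $A$ starting at $g$.

If $g$ lies in a gap, we can choose a neighbor $x\in X$ of $D$ and arrange $Z$ so that $g$ is last in its gap, and either $x=g^+$ or $x^+$ is a small gap other than $g$. Indeed, if $g\in B$, make $g$ last and choose $x$ with $x^+\notin B$. If $g$ is small, take any $x$ and choose the orientation accordingly. If $x=g^+$, insert a path of $D$ between $g$ and $x$, and replace a small gap other than $g$ by $A$. Otherwise take $gDx\Zb g^+Ax^{++}\Zf g$.

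Each of these cycles misses one vertex of $\Theta$ and contains a vertex of $D$. This proves the claim.

It remains to show that $|D|=1$. Suppose not. Choose a neighbor $x$ of $D$ that is not next to $B$ on $Z$, and a vertex $u\in D$ adjacent to $x$. Since $\{x,u\}$ is not a cut, a vertex of $D-u$ has a neighbor $x'\in X\setminus\{x\}$. Thus $x$ and $x'$ are joined through at least two vertices of $D$. Orient $Z$ so that $x'^+$ is a small gap. Then $x^+$ is also a small gap, and the cycle $xDx'\Zb x^{++}Ax'^{++}\Zf x$ misses only these two vertices of $\Theta$. This contradicts (ii).
\end{proof}

Call $G$ \emph{saturated} if $c(G)<k$ and any two nonadjacent vertices are joined by a path with at least $k$ vertices. Equivalently, $G$ is edge-maximal subject to $c(G)<k$. A saturated graph is connected. Call $G$ \emph{admissible} if it is saturated and either $n=k$ or $G$ is 3-connected.

An \emph{$(i,j)$-path} is a longest path among those that start in $\Gamma_i$ and end in $\Gamma_j$. It contains all neighbors in $\Gamma_i$ of its first vertex and all neighbors in $\Gamma_j$ of its last vertex. Suppose that $G$ is admissible and that some $u\in\Gamma_i$ and $v\in\Gamma_j$ are distinct and nonadjacent. Then every $(i,j)$-path $P$ has at least $k$ vertices, and Lemma~\ref{lem:word} gives
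\begin{equation}\label{eq:kop}\tag{3.1}
i+j\le\sigma(P)\le k-1 .
\end{equation}

We first treat the case of equality. For positive integers $a,p,q$ with $p\le q$ and $2a+p+q=k+1$, put
\[
J(a,p,q)=K_a\vee\bigl(K_p\cup K_q\cup(n-k+a-1)K_1\bigr).
\]
A cycle meets at most $a$ components of $J(a,p,q)-K_a$, so this graph has circumference less than $k$. It equals $W_a$ if $p=1$ and $W'_a$ if $p=2$. For $s=s'$, the shape of the path in the next proof was found by Ma and Yuan \cite[Section~3]{MY}. A related equality case was settled by Yuan \cite{Y2024}.

\begin{lemma}\label{lem:tight}
Let $G$ be admissible, $1\le s\le s'$, and $s+s'=k-1$. If some $u\in\Gamma_s$ and $v\in\Gamma_{s'}$ are distinct and nonadjacent, then $G=J(a,p,q)$ for some $a,p,q$.
\end{lemma}

\begin{proof}
By \eqref{eq:kop}, every $(s,s')$-path $P=v_1\dots v_m$ satisfies
\begin{equation}\label{eq:tight}\tag{3.2}
N_P(v_1)\subseteq\Gamma_s,\quad |N_P(v_1)|=s,\qquad N_P(v_m)\subseteq\Gamma_{s'},\quad |N_P(v_m)|=s'.
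\end{equation}
Its word has $m-k$ letters $\sO$. By Lemma~\ref{lem:word}(ii), each descent contains all of them and has a cycle of length $k-1$. If $m>k$, then a descent exists by Lemma~\ref{lem:word}(iii). Consequently, no $(s,s')$-path has the factor $\sL\sO$.

\begin{claim}\label{cl:runs}
The word of $P$ has no factor $\sR\sO^j\sL\sL$ or $\sR\sR\sO^j\sL$ with $j\ge0$.
\end{claim}

The two cases are symmetric, as we shall not use $s\le s'$. Suppose that the first factor occupies $e_h,\dots,e_{i-1},e_i$. Then $v_1$ is adjacent to $v_i$ and $v_{i+1}$. By \eqref{eq:tight}, $v_i\in\Gamma_s$, so $v_iv_{i-1}\dots v_1v_{i+1}\dots v_m$ is an $(s,s')$-path. Applying \eqref{eq:tight} to it gives $v_{i-1}\in\Gamma_s$. Hence $P'=v_{i-1}\dots v_1v_iv_{i+1}\dots v_m$ is also an $(s,s')$-path.

On $P'$, the edge $v_1v_i$ has label $\sL$, so the next edge $v_iv_{i+1}$ does not have label $\sO$. It does not have label $\sR$ either, because $v_iv_m\notin E(G)$. Thus $v_{i-1}v_{i+1}\in E(G)$. The cycle of the descent of $P$ starting at $e_h$ uses $v_iv_{i+1}$ and misses $v_{i-1}$. Inserting $v_{i-1}$ gives a cycle of length $k$, a contradiction. This proves the claim.

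It follows that the word of $P$ is $\sL^p\sR\sO^{m-k}\sL\sR^q$ if $m>k$, and $\sL^p(\sR\sL)^{a-1}\sR^q$ if $m=k$, where $a,p,q\ge1$. Let $A$ consist of the first $p$ vertices of $P$, and $B$ of the last $q$. The vertices of $A$ are left ends, and those of $B$ are right ends.

Suppose that $m>k$. Then $G$ is 3-connected and $p+q+2=k-1$. The set $\{v_{p+1},v_{m-q}\}$ is not a cut. So some path $Q$ with no inner vertex on $P$ joins a vertex $v_i\in A$ to a vertex $z\in V(P)\setminus(A\cup\{v_{p+1},v_{m-q}\})$. By Lemma~\ref{lem:word}(i), $z\notin B$. Then
\[
v_i\dots v_1v_{i+1}\dots v_{p+1}v_m\dots zQv_i
\]
is a cycle with at least $p+q+3=k$ vertices, a contradiction.

Hence $m=k$, $s=p+a-1$, and $s'=q+a-1$. Let $X$ be the set of the $a$ vertices of type $\sL\sR$. Every vertex of $P$ outside $A\cup X$ is a right end, so it has no neighbor in $A$. Each vertex of $A$ lies in $\Gamma_s$ and starts an $(s,s')$-path on $V(P)$. It therefore has $s=|A\cup X|-1$ neighbors on $P$. Thus $A$ is a clique completely joined to $X$, and by symmetry so is $B$.

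Apply Lemma~\ref{lem:gaps} to the cycle $Z=v_{p+1}\dots v_mv_{p+1}$, which has length $k-p\ge s'+1\ge3$. It gives $G\subseteq J(a,p,q)$, and equality holds because $G$ is saturated.
\end{proof}

When $k$ is even and $i=j=t$, the two sides of \eqref{eq:kop} differ by one. Many configurations are then possible (see \cite{MY}). We find a peeling without classifying them.

\begin{lemma}\label{lem:slack}
Let $k=2t+2$, where $t\ge5$ if $n>k$. Let $G\ne W_t$ be admissible, and suppose that $\Gamma_t$ contains two nonadjacent vertices. Then $G$ has a $(t-1)$-peeling that either has one double step and leaves at most $t+2$ vertices, or has two double steps and leaves at most $t+1$ vertices.
\end{lemma}

\begin{proof}
Put $C=\Gamma_t$, and let $P=v_1\dots v_m$ be a $(t,t)$-path. Then $m\ge k$ and $\sigma(P)\ge2t$. If $n>k$, Lemma~\ref{lem:word} gives $2t\le c(G)\le2t+1$.

\begin{claim}\label{cl:cycle}
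Every cycle of length $2t+1$ contains $C$. If $n>k$, then every longest cycle contains $C$.
\end{claim}

Let $Z$ be such a cycle; in both cases it is a longest cycle. Suppose that $C\not\subseteq V(Z)$. Let $Q$ be a longest path in $G[C\setminus V(Z)]$, and let $\ell$ be its number of edges. Each end of $Q$ has at least $t$ neighbors in $V(Q)\cup V(Z)$.

If $\ell=0$, the vertex $w$ of $Q$ has a set $X$ of $t$ neighbors on $Z$, no two of them consecutive. The $t$ gaps have at most $t+1$ vertices in total. By Lemma~\ref{lem:gaps} with $A=\{w\}$, the graph $G-X$ has at most one edge. Then $G\subseteq W_t$, and $G=W_t$ by saturation, a contradiction. Hence $\ell\ge1$. This forces $n>k$, so $G$ is 3-connected and $t\ge5$.

Suppose that an end of $Q$ has at least $t-2$ neighbors on $Q$. Then there is a cycle $Z'$ of length at least $t-1$ disjoint from $Z$. Take three disjoint paths between $Z$ and $Z'$. Any two of them form a cycle with the arcs of $Z$ and $Z'$ that pass through the ends of the third. The lengths of these three cycles sum to at least $2|Z|+2|Z'|+6\ge6t+4$. So one of them is longer than $2t+1$, a contradiction.

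Therefore, with $h=\min\{\ell,t-3\}$, the two ends of $Q$ have sets $N_1$ and $N_2$ of exactly $t-h\ge3$ neighbors on $Z$. We use a standard count of arcs. The vertices of $N_1\cup N_2$ divide $Z$ into arcs. Since $Z$ is longest, each arc has length at least $2$, and an arc with one end in $N_1$ and the other in $N_2$ has length at least $h+2$. If $N_1=N_2$, then
\[
|Z|\ge(t-h)(h+2)\ge3(t-1)\ge2t+2,
\]
because $1\le h\le t-3$ and $t\ge5$. If $N_1\ne N_2$, there are at least $t-h+1$ arcs, and at least two are of the second kind. Then $|Z|\ge2(t-h+1)+2h=2t+2$. Both are impossible, which proves the claim.

\begin{claim}\label{cl:path}
The path $P$ contains $C$.
\end{claim}

Suppose that $w\in C\setminus V(P)$. Then $n>k$, and $|C|\le2t+1$ by Claim~\ref{cl:cycle}. The closed neighborhoods $S_1,S_2$ of $v_1,v_m$ in $G[C]$ have at least $t+1$ vertices each and lie in $C\cap V(P)$, which has at most $2t$ vertices. Since $v_1v_m\notin E(G)$, there are at least two vertices of type $\sL\sR$. Hence there is a descent.

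The cycle of any descent misses $w$, so its length is at most $2t\le\sigma(P)$ by Claim~\ref{cl:cycle}. By Lemma~\ref{lem:word}(ii), $\sigma(P)=2t$ and the descent contains all $m-1-2t\ge1$ letters $\sO$. So the descent is unique, and the word consists of five runs, of $\sL,\sR,\sO,\sL,\sR$ in this order. Thus exactly two vertices have type $\sL\sR$, and every other vertex of $S_1\cup S_2$ is a left or right end. Moreover, $|S_1\cup S_2|\ge2t$, so $S_1\cup S_2=C\setminus\{w\}$. As $w$ has at least three neighbors in $C$, it is adjacent to a left or right end. Rotating $P$ and appending $w$ gives a longer path with both ends in $C$. This contradiction proves the claim.

We have $|C|\le k$, trivially if $n=k$ and by Claim~\ref{cl:cycle} otherwise. Choose a set $V'$ of $k$ vertices with $C\subseteq V'\subseteq V(P)$. Obtain $G'$ from $G[V']$ by joining the vertices of $V'$ that are consecutive in the order of $P$. Replacing each new edge by the corresponding segment of $P$ turns a cycle of $G'$ into a cycle of $G$ that is at least as long and contains the same vertices of $C$. Hence $G'$ is non-Hamiltonian and, by Claim~\ref{cl:cycle},
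\begin{equation}\label{eq:nh}\tag{3.3}
G'-w\text{ is non-Hamiltonian for every }w\in C.
\end{equation}

The graph $G'$ has a Hamilton path with both ends in $C$. Choose one, $u_1\dots u_k$, for which $\sigma=d(u_1)+d(u_k)$ is maximum, with $d(u_1)\ge d(u_k)$. From here on, degrees, labels, and types refer to $G'$ and this path. We have $2t\le\sigma\le2t+1$ and $d(u_k)=t$. By \eqref{eq:nh}, no vertex of $C$ has type $\sR\sL$, and neither $u_2$ nor $u_{k-1}$ has type $\sL\sR$.

Let $B$ consist of $u_k$ and the vertices of type $\sR\sR$. Since $d(u_k)=t$, all neighbors of $u_k$ lie in $C$, and so $B\subseteq C$. Each vertex of $B$ is a right end, so it has degree $t$ by the choice of $\sigma$.

We start the peeling of $G$ by deleting $V(G)\setminus C$ in single steps. This leaves $G[C]$, a subgraph of $G'$. If $|B|\ge2$, we can go on to delete $B$ with exactly one double step. First delete $u_k$ together with another vertex of $B$. Then delete the remaining vertices of $B$ one at a time, each having lost its neighbor $u_k$.

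If $\sigma=2t+1$, there is no letter $\sO$. Then $u_{k-1}\in B$, and every vertex of $C\setminus B$ is $u_1$ or a neighbor of $u_1$. Deleting $B$ leaves at most $t+2$ vertices.

If $\sigma=2t$, there is exactly one letter $\sO$, and the two ends play symmetric roles. Let $A$ consist of $u_1$ and the vertices of type $\sL\sL$. If $|A|\ge2$, it can be deleted in the same way as $B$. As $k\ge6$, the edges $u_2u_3$ and $u_{k-2}u_{k-1}$ are distinct, so we may assume that the latter does not have label $\sO$. Then $u_{k-1}\in B$, and at most $t-1$ vertices have type $\sL\sR$. Every vertex of $C\setminus(A\cup B)$ has this type or is an end of the edge labeled $\sO$. Hence $|C\setminus(A\cup B)|\le t+1$. If $|A|=1$, delete $B$. Otherwise delete both $B$ and $A$.
\end{proof}

We combine these lemmas into a description of admissible graphs.

\begin{lemma}\label{lem:structure}
Let $G$ be admissible, where $k\notin\{6,8,10\}$ if $n>k$. Then one of the following holds:
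\begin{enumerate}[label=(\roman*)]
\item $G=J(a,p,q)$ for some $a,p,q$;
\item $G\preceq W'_r$ and $e(G)<e(W'_r)$ for some $r$ with $\min\{\delta(G),t-1\}\le r\le t-1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose first that $K=\Gamma_{t+1}$ is nonempty. Since $2t+2\ge k$, it is a clique by \eqref{eq:kop}, and $t+2\le|K|\le k-1$. Put $s=k-|K|$ and $s'=|K|-1$. Then $1\le s\le t<s'$ and $K=\Gamma_{s'}\subseteq\Gamma_s$. Every vertex outside $K$ has a non-neighbor in $K$, as otherwise it would belong to $\Gamma_{t+1}$. So if $\Gamma_s\ne K$, Lemma~\ref{lem:tight} gives (i). If $\Gamma_s=K$, then $\Gamma_s\ne V(G)$, and so $1\le\delta(G)\le s-1$. Lemma~\ref{lem:peel} with $r=s-1$, $j=0$, and $U_0=K$ gives (ii).

Now suppose that $\Gamma_{t+1}$ is empty, so that $G$ contains no $K_{t+2}$. If $\Gamma_t$ is empty or a clique, then $|\Gamma_t|\le t+1\le k-t$, and Lemma~\ref{lem:peel} with $r=t-1$ and $j=0$ gives (ii). Otherwise $\Gamma_t$ contains two nonadjacent vertices. If $k$ is odd, Lemma~\ref{lem:tight} with $s=s'=t$ gives (i). If $k$ is even, then $G\ne W_t$, because $W_t$ contains $K_{t+2}$. Lemmas~\ref{lem:slack} and~\ref{lem:peel} with $r=t-1$ then give (ii). The inequality is strict because $k-r-1=t+2$.
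\end{proof}

We can now prove the main theorems.

\begin{proof}[Proof of Theorems~\ref{thm:ham} and~\ref{thm:circ}]
Put $\cG=\cG(n,k,d)$, with $k=n$ in Theorem~\ref{thm:ham}. If $n>k$, then $t\ge4$ and $k\ne10$, so Lemma~\ref{lem:structure} is available. By Lemma~\ref{lem:order}, both theorems follow from the next two claims.

\begin{claim}\label{cl:lower}
For $d\le s\le t-1$, we have $W'_s\in\cG$.
\end{claim}

The graph $W'_s=J(s,2,k-2s-1)$ is $s$-connected and has circumference less than $k$. We check that it is saturated. Add an edge to $W'_s$. The new edge and the parts $K_{k-2s-1}$ and $K_2$ then yield $i+1$ disjoint paths on $k-2s+1+i$ vertices, where $i\in\{0,1,2\}$ is the number of ends of the new edge in the independent part. We have $i\le s-1$, since either $s\ge3$ or the independent part has exactly $s-1$ vertices. Take $s-1-i$ further vertices of the independent part. We obtain $s$ disjoint paths on $k-s$ vertices, and $K_s$ links them into a cycle of length $k$.

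It follows that $W'_s\subseteq W_{s'}$ would imply $W'_s=W_{s'}$. This is impossible, as $W'_s$ has an induced $2K_2$ and $W_{s'}$ does not. Finally, let $n=k$. If $s\ge2$, then $W'_s\not\subseteq K'_{n,d}$ by 2-connectivity. If $s=1$, then $K'_{n,d}=W_1$, which has been dealt with. This proves the claim.

\begin{claim}\label{cl:upper}
For every $G\in\cG$, there is $r\in[d,t-1]$ such that $G\preceq W'_r$, and either $G=W'_r$ or $e(G)<e(W'_r)$.
\end{claim}

A saturated supergraph of $G$ on the same vertex set also lies in $\cG$, and the claim for it implies the claim for $G$. So we may assume that $G$ is admissible. If Lemma~\ref{lem:structure}(ii) holds, we are done, because $d\le\min\{\delta(G),t-1\}$.

Let $G=J(a,p,q)$. If $p=1$, then $G=W_a$ with $d\le a\le t$, which is excluded. So $p\ge2$. Put $r=a+p-2$. From $p\le q$ we get $r\le t-1$. If the independent part is nonempty, then $d\le a\le r$. Otherwise $n=k$, $a=1$, and $G=K'_{n,p}$. In that case $p=\delta(G)\ge d$ and $p\ne d$, so again $r\ge d$.

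If $p=2$, then $G=W'_r$. Let $p\ge3$. Delete the independent part in single steps, then two vertices of $K_p$ in a double step, and then the rest of $K_p$ in single steps. This $r$-peeling leaves a clique of order $a+q=k-r-1$, so $G\preceq W'_r$ by Lemma~\ref{lem:peel}. The double step removes $2r+1$ edges, every single step removes at most $r$, and the last step removes only $a<r$. Hence
\[
e(G)<\binom{k-r-1}{2}+r(n-k+r+1)+1=e(W'_r).
\]
This proves the claim and the two theorems.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:path}]
Write $G^+=K_1\vee G$. Then $G$ is $P_k$-free if and only if $c(G^+)<k+1$, and $G$ is 2-connected if and only if $G^+$ is 3-connected. Also, $G\subseteq H$ if and only if $G^+\subseteq H^+$, because any two dominating vertices of $H^+$ are exchanged by an automorphism. We have
\[
W_{n,k-1,s}^+=W_{n+1,k+1,s+1},\qquad (W'_{n,k-1,s})^+=W'_{n+1,k+1,s+1},
\]
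and $(K_{d+1}\cup K_{n-d-1})^+=K'_{n+1,d+1}$. Thus $G$ belongs to the class in the theorem exactly when $G^+\in\cG(n+1,k+1,d+1)$. By Claim~\ref{cl:lower}, this class contains $W'_{n,k-1,s}$ for $d\le s\le\lfloor k/2\rfloor-2$.

Let $G$ be in the class. By Claim~\ref{cl:upper} and Lemma~\ref{lem:order}, Kelmans operations transform $G^+$ into a spanning subgraph of $(W'_{n,k-1,s})^+$ for some such $s$. This subgraph is proper unless $G=W'_{n,k-1,s}$. An operation involving a dominating vertex does not change the isomorphism type, and $G^+[x\to y]=(G[x\to y])^+$ for $x,y\in V(G)$. Hence $G\preceq W'_{n,k-1,s}$, and $G$ has fewer edges unless the two graphs are equal. Lemma~\ref{lem:order} completes the proof.
\end{proof}

\end{document}
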